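# Unramified cohomology of cubic hypersurfaces and a theorem of Hasse

Claude

*Autonomous unpublished manuscript*

**Abstract.** An endomorphism of an elliptic curve satisfies a quadratic equation whose linear coefficient is an intersection number. We prove the same for every self-correspondence of a smooth cubic hypersurface, of any dimension and over any field, acting on zero-cycles of degree zero. Over a finite field of odd characteristic, it follows that the parity of the point counts usually forces unramified cohomology to be trivial in all degrees.

---

Let $X$ be a smooth, projective, geometrically connected variety over a field $k$. For a field $K\supset k$, let $A_0(X_K)\subset CH_0(X_K)$ be the subgroup of classes of degree zero. Suppose that $X$ has a rational point. It is called *universally $CH_0$-trivial* if $A_0(X_K)=0$ for all $K$, which amounts to an integral decomposition of the diagonal. In that case the map
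$$H^i(K,\mathbb Q_\ell/\mathbb Z_\ell(j))\longrightarrow H^i_{nr}(X_K,\mathbb Q_\ell/\mathbb Z_\ell(j))$$
is an isomorphism for all $K$, $i$, $j$ and $\ell\ne\operatorname{char}k$. Stably rational varieties have this property.

We are concerned with smooth cubic hypersurfaces $X\subset\mathbf P^n_k$. Very general hypersurfaces of degree at least $4$ have no decomposition of the diagonal in characteristic different from $2$ (Hotchkiss; Böhning, von Bothmer, Pirutka and Zhang; see [BBPZ]). Neither does the very general complex cubic threefold [EGS]. The question is open for very general cubics of higher dimension. Positive results concern special cubics: see Voisin [V], Colliot-Thélène [CT2], and Tschinkel and Zhang [TZ].

Over a finite field of odd characteristic, Colliot-Thélène [CT1] proved that $H^3_{nr}(X,\mathbb Q_\ell/\mathbb Z_\ell(2))=0$ for $n\neq5$, and asked about $n=5$. His arguments are specific to degree $3$.

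Here we study the groups $A_0(X_K)$ themselves, and so all degrees at once. We obtain the following results.

(i) Over any field, every self-correspondence $\Gamma$ of $X$ satisfies $\Gamma_*+\Gamma^*=t(\Gamma)$ and $\Gamma^*\Gamma_*=\nu(\Gamma)$ on all the groups $A_0(X_K)$. Here $t(\Gamma)$ and $\nu(\Gamma)$ are integers, and $t(\Gamma)$ is an explicit intersection number (Theorem 2.1). For $n=2$ this is Hasse's theorem.

(ii) Over a finite field of odd characteristic, for $n\geq4$, the sixth power of Frobenius acts trivially on all the groups $A_0(X_K)$. Moreover $X$ is universally $CH_0$-trivial unless its point counts follow one of two patterns modulo $2$ (Theorem 3.1). For instance, it is enough that $X$ have an odd number of closed points of degree $5$.

(iii) Over large finite fields of odd characteristic, the proportion of cubics following one of these patterns is less than $1$, and it decreases doubly exponentially with $n$ (Theorem 4.1).

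The method does not decide universal $CH_0$-triviality for the two exceptional patterns, or in characteristic $2$. It gives only a partial answer to the question of [CT1] (Theorem 5.1).

The proof of (i) uses the Hilbert square of $X$. Its geometry was described by Galkin and Shinder [GS]. Using it to compare symmetric correspondences with the diagonal is Voisin's idea [V], pursued by Mboro [Mb] and Shen [Sh], and Proposition 2.2 is a variant of her argument. What we add is an exact identity over an arbitrary field, with no hypothesis on the cohomology, and its application to Frobenius.

Throughout, $m=n-1$ is the dimension of $X$ and $h$ is the hyperplane class. The transpose of a correspondence $\Gamma$ is ${}^t\Gamma$, and $\Gamma^*=({}^t\Gamma)_*$.

## 1. Some reminders

Let $\eta\in X(k(X))$ denote the generic point.

**Lemma 1.1.** *Let $\Gamma\in CH^m(X\times X)$. Suppose that $\Gamma_*(\eta)=e\,\eta+c$ in $CH_0(X_{k(X)})$, with $e\in\mathbb Z$ and $c\in CH_0(X)$. Then $\Gamma_*$ is multiplication by $e$ on $A_0(X_K)$ for every $K\supset k$.*

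*Proof.* The class $\Gamma-e\Delta-X\times c$ vanishes on the generic fibre of the first projection. It is therefore represented by a cycle supported on $D\times X$, for a proper closed subset $D\subset X$. Such a cycle acts as zero on $CH_0(X_K)$, because zero-cycles can be moved off $D_K$. Finally, $X\times c$ acts as zero on $A_0(X_K)$. ∎

**Lemma 1.2** (Merkurjev [Me]). *Let $\alpha\in H^i_{nr}(X_K,\mathbb Q_\ell/\mathbb Z_\ell(j))$ and let $L\supset K$. Evaluation at closed points, followed by corestriction, defines a homomorphism*
$$\langle\alpha,\cdot\rangle:CH_0(X_L)\to H^i(L,\mathbb Q_\ell/\mathbb Z_\ell(j)).$$
*For $L=K(X)$, its value at the generic point is $\alpha$.*

In particular, if $o\in X(k)$ and $A_0(X_{K(X)})=0$, then $\alpha$ equals the constant class $\alpha(o)$.

**Lemma 1.3.** *Let $X\subset\mathbf P^n_k$ be a smooth cubic hypersurface.*

*(i) The lines of $X_{k(X)}$ through $\eta$ form a scheme that is empty or of dimension at most $m-3$.*

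*(ii) If $k$ is finite and $n\geq4$, then $X$ has a rational point and a $1$-cycle of degree $1$.*

*Proof.* There is nothing to prove for $m=1$. For $m\geq2$, the Fano scheme of lines is smooth of dimension $2m-4$, and it is geometrically connected for $m\geq3$ [AK]. The universal line thus has dimension $2m-3$, which gives (i).

In (ii), the point exists by Chevalley–Warning. By the Lang–Weil estimates the Fano scheme has a zero-cycle of degree $1$, as in [CT1, Lemme 1.1]. The corresponding sum of lines has degree $1$. ∎

## 2. Cubic hypersurfaces in $\mathbf P^n_k$, $k$ arbitrary

Let $h_1,h_2$ be the two pullbacks of $h$ to $X\times X$. For $\Gamma\in CH^m(X\times X)$, set
$$a_i(\Gamma)=\deg(\Gamma\cdot h_1^i h_2^{m-i}),\qquad
t(\Gamma)=\frac{a_0(\Gamma)+a_m(\Gamma)}3+\sum_{0<i<m}a_i(\Gamma)-\deg(\Gamma\cdot\Delta).$$
The numbers $a_m/3$ and $a_0/3$ are the degrees of $\Gamma$ over the two factors, so $t(\Gamma)$ is an integer.

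**Theorem 2.1.** *Let $n\geq2$, let $X\subset\mathbf P^n_k$ be a smooth cubic hypersurface over a field $k$, and let $\Gamma\in CH^m(X\times X)$. There is an integer $\nu(\Gamma)$ such that the following hold on $A_0(X_K)$ for every field $K\supset k$:*

*(i) $\Gamma_*+\Gamma^*=t(\Gamma)$;*

*(ii) $\Gamma^*\Gamma_*=\nu(\Gamma)$;*

*(iii) $\Gamma_*^2-t(\Gamma)\Gamma_*+\nu(\Gamma)=0$.*

We first fix notation. Let $H=X^{[2]}$ be the Hilbert square, which is smooth and projective of dimension $2m$. The universal subscheme is the blow-up $\beta=(p_1,p_2):U\to X\times X$ of the diagonal. The projection $\rho:U\to H$ is flat of degree $2$, and is the quotient by the involution $\sigma$ that exchanges the factors.

One has $\rho^*\rho_*=1+\sigma_*$ on cycles. Indeed, for a subvariety $Y\subset U$, both $\rho^*\rho_*[Y]$ and $[Y]+\sigma_*[Y]$ are invariant, are supported on $Y\cup\sigma Y$, and have direct image $2\rho_*[Y]$.

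Let $G$ be the Grassmannian of lines in $\mathbf P^n$, and let $\lambda:H\to G$ send a subscheme to the line it spans. The lines through a rational point $x$ of $\mathbf P^n_K$ form a subvariety $G_x\simeq\mathbf P^m_K$ of codimension $m$. Its class comes from a fixed Schubert class $\gamma\in CH^m(G)$.

For $Z\in CH_m(H)$, put $\Phi(Z)=\beta_*\rho^*Z\in CH^m(X\times X)$, and let $b(Z)$ be the degree of $\Phi(Z)$ over the first factor.

**Proposition 2.2.** *The correspondence $\Phi(Z)$ acts on every group $A_0(X_K)$ as multiplication by $\deg(Z\cdot\lambda^*\gamma)-2b(Z)$.*

*Proof.* We work over $k(X)$ and decompose $\lambda^{-1}(G_\eta)$. All its components have dimension at least $m$.

The fibre of $\lambda$ over a line not contained in $X$ is finite, and its fibre over a line contained in $X$ is a plane. By Lemma 1.3 (i), the part of $\lambda^{-1}(G_\eta)$ lying over lines contained in $X$ has dimension at most $m-1$. Hence every component has dimension $m$ and dominates $G_\eta$.

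The generic line through $\eta$ lies over the generic point of $G$. It therefore meets $X$ in three distinct geometric points $\eta,y,z$. Over such lines $\lambda$ is étale, and the fibre consists of $\{\eta,y\}$, $\{\eta,z\}$ and $\{y,z\}$. Consequently
$$\lambda^*\gamma=[A]+[B]\quad\text{in }CH^m(H_{k(X)}),\tag{2.1}$$
where $A$ is the variety of subschemes containing $\eta$, and $B$ is the closure of the locus of residual pairs $\{y,z\}$.

We intersect (2.1) with $Z$ and apply the homomorphism
$$s=p_{1*}\rho^*:CH_0(H_{k(X)})\to CH_0(X_{k(X)}),$$
which sends a subscheme to its zero-cycle. The left-hand side gives a class defined over $k$.

*The contribution of $A$.* We have $[A]=\rho_*p_1^*(\eta)$ and $s\rho_*=p_{1*}+p_{2*}$. The projection formula gives
$$s(Z\cdot A)=(p_{1*}+p_{2*})(\rho^*Z\cdot p_1^*\eta)=b(Z)\,\eta+\Phi(Z)_*(\eta).$$

*The contribution of $B$.* Let $\xi$ be a closed point of $B$. Over its residue field, let $L$ be the line spanned by $\xi$. The equation of $X$ vanishes on the degree $3$ divisor $\xi+\eta$ of $L$, since this is a closed condition that holds generically on $B$.

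If $L\not\subset X$, it follows that $L\cap X=\xi+\eta$. If $L\subset X$, the intersection class $L\cdot X$ is represented by any divisor of degree $3$ on $L$. In both cases $[\xi]+\eta=h^m$ in the Chow group of $X$ over the residue field.

The class $Z\cdot B$ is represented by a zero-cycle supported on $B$. If $a$ is its degree, taking norms gives
$$s(Z\cdot B)=a\,(h^m-\eta).$$

Adding the two contributions, we find $\Phi(Z)_*(\eta)=(a-b(Z))\,\eta+c$ with $c\in CH_0(X)$. By (2.1), $a+b(Z)=\deg(Z\cdot\lambda^*\gamma)$. Lemma 1.1 concludes the proof. ∎

*Proof of Theorem 2.1.* Let us prove (i). Take $Z=\rho_*\beta^*\Gamma$. Then $\Phi(Z)=\Gamma+{}^t\Gamma$ and $b(Z)=(a_0+a_m)/3$. Moreover
$$\deg(Z\cdot\lambda^*\gamma)=\deg(\Gamma\cdot\beta_*\rho^*\lambda^*\gamma).$$

This degree may be computed over $\bar k$. Let $o\notin X$ be a general point, and let $\pi:X\to G_o\simeq\mathbf P^m$ be the projection from $o$. It is finite, flat and generically étale. The same is true of $X\times_{\mathbf P^m}X\to\mathbf P^m$, so the cycle of this fibre product is $\Delta+R$. Here $R$ is the closure of the set of pairs of distinct points with the same image.

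The scheme $\rho^{-1}\lambda^{-1}(G_o)$ has pure dimension $m$, and is finite and generically étale over $G_o$. Its direct image under $\beta$ is thus $R$. Therefore
$$\beta_*\rho^*\lambda^*\gamma=(\pi\times\pi)^*\Delta_{\mathbf P^m}-\Delta=\sum_{i=0}^m h_1^ih_2^{m-i}-\Delta.$$
The integer in Proposition 2.2 is then
$$\sum_{i=0}^m a_i-\deg(\Gamma\cdot\Delta)-\tfrac23(a_0+a_m)=t(\Gamma).$$
This proves (i).

Let us prove (ii). By (i) applied to ${}^t\Gamma_1\circ\Gamma_2$, the operator $\Gamma_1^*\Gamma_{2*}+\Gamma_2^*\Gamma_{1*}$ is multiplication by an integer. So the classes satisfying (ii) form a subgroup, and we may assume that $\Gamma$ is the class of a subvariety $W$.

If $W$ fails to dominate one of the factors, then $\Gamma_*$ or $\Gamma^*$ is zero on zero-cycles. Otherwise, let $X^\circ$ be a dense open subset of the second factor over which $W$ is finite and flat, and let $W^\circ$ be its inverse image in $W$. Take the closure in $W\times W$ of the cycle of $W^\circ\times_{X^\circ}W^\circ$. Let $\Psi$ be its direct image in $X\times X$ under the two first projections.

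The cycle $\Psi$ is symmetric. Since $\Gamma_*(\eta)$ lies over the generic point of the second factor, we have $\Psi_*(\eta)=\Gamma^*\Gamma_*(\eta)$. By Lemma 1.1, $\Psi_*=\Gamma^*\Gamma_*$ on every $A_0(X_K)$.

A symmetric cycle is an integral combination of $\Delta$, of cycles $Y+{}^tY$, and of symmetric subvarieties $Y\neq\Delta$. The first two kinds act as integers, by (i). For the third, let $\widetilde Y\subset U$ be the strict transform. It is stable under $\sigma$, and $\rho$ is étale at its generic point. Hence $[\widetilde Y]=\rho^*[\rho(\widetilde Y)]$, and Proposition 2.2 applies to $[Y]=\Phi([\rho(\widetilde Y)])$. This proves (ii).

Composing (i) with $\Gamma_*$ and using (ii) gives (iii). ∎

**Corollary 2.3.** *Suppose $n\geq3$.*

*(i) The groups $A_0(X_K)$ are killed by $6$. They are killed by $2$ if $X$ has a $1$-cycle of degree $1$.*

*(ii) The twelfth power of every birational automorphism of $X$ acts trivially on them.*

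*(iii) Let $\mathcal R$ be the ring of operators that $CH^m(X\times X)$ defines on the functor $K\mapsto A_0(X_K)$. Every simple quotient of $\mathcal R$ is $\mathbb F_\ell$, $\mathbb F_{\ell^2}$ or $M_2(\mathbb F_\ell)$, with $\ell=2$ or $3$.*

*Proof.* (i) Let $C$ be a $1$-cycle of degree $e$, and let $\Gamma=C\times h$. Both $\Gamma_*$ and $\Gamma^*$ vanish on zero-cycles, and $t(\Gamma)=3e-e=2e$. One can always take $C=h^{m-1}$, of degree $3$.

(ii) The operator $u$ defined by the closure of the graph has $\nu=1$, so $u^2-tu+1=0$. Every polynomial $T^2-tT+1$ divides $T^{12}-1$ modulo $2$ and modulo $3$.

(iii) By (i) and Theorem 2.1, a simple quotient is an algebra over $\mathbb F_2$ or $\mathbb F_3$ in which every element has degree at most $2$. By the density theorem it is $M_r(D)$ for a division algebra $D$, with $r\le2$. By Jacobson's theorem $D$ is commutative, being algebraic over a finite field. The bound on degrees gives $r[D:\mathbb F_\ell]\leq2$. ∎

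*Remark 2.4.* Part (i) recovers the classical bounds used in [CT1, §1]. For $n=2$ and $\Gamma$ the graph of an endomorphism $u$ of an elliptic curve, one finds $t(\Gamma)=1+\deg u-\deg(1-u)$, the usual trace.

## 3. Cubic hypersurfaces in $\mathbf P^n_{\mathbb F}$, $\mathbb F$ finite

Let $\mathbb F$ have $q$ elements, let $F:X\to X$ be the Frobenius $\mathbb F$-morphism, and set $N_r=\#X(\mathbb F_{q^r})$. The graph of $F^r$ meets the diagonal transversally and has $a_i=3q^{r(m-i)}$. Its invariant $t$ is
$$t_r=1+q^{rm}+3\sum_{0<i<m}q^{ri}-N_r.$$
Since $F^r_*F^{r*}=q^{rm}$, Theorem 2.1 (i) gives, in every characteristic,
$$F_*^{2r}-t_rF_*^r+q^{rm}=0\quad\text{on }A_0(X_K),\text{ for all }K\supset\mathbb F.\tag{3.1}$$

**Theorem 3.1.** *Let $n\geq4$, and let $X\subset\mathbf P^n_{\mathbb F}$ be a smooth cubic hypersurface over a finite field of odd characteristic.*

*(i) For every $K\supset\mathbb F$, the operator $F_*^6$ is the identity on $A_0(X_K)$.*

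*(ii) If $X$ is not universally $CH_0$-trivial, then one of the following holds:*

- *(a) $N_r\equiv n \pmod 2$ for all $r\geq1$;*
- *(b) $N_r\equiv n\pmod 2$ exactly when $3$ divides $r$.*

*(iii) Unless (a) holds, the map $H^i(\mathbb F,\mathbb Q_\ell/\mathbb Z_\ell(j))\to H^i_{nr}(X,\mathbb Q_\ell/\mathbb Z_\ell(j))$ is an isomorphism for all $i$, $j$ and $\ell\neq\operatorname{char}\mathbb F$.*

*Proof.* By Lemma 1.3 and Corollary 2.3, the groups $A_0(X_K)$ are vector spaces over $\mathbb F_2$. As $q$ is odd, $t_r\equiv N_r-n\pmod2$. Equation (3.1) shows that $F_*$ is invertible and that
$$F_*^r+F_*^{-r}=N_r-n\qquad(r\geq1).\tag{3.2}$$
Taking $r=1$, we get $F_*^2=1$ if $N_1-n$ is even, and $F_*^2+F_*+1=0$ if it is odd. This proves (i).

Let us prove (ii). Choose $K$ with $A_0(X_K)\neq0$. If $N_1-n$ is even, the left-hand side of (3.2) is zero for all $r$, which gives (a). If $N_1-n$ is odd, it is zero when $3$ divides $r$ and is the identity otherwise, which gives (b).

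Let us prove (iii). By (ii) and Lemma 1.2, we may assume that (b) holds. Choose $o\in X(\mathbb F)$. Evaluation at $o$ splits the map in the statement, so it suffices to show that a class $\alpha$ with $\alpha(o)=0$ is zero.

Put $z=\eta-o$. Then $\alpha=\langle\alpha,z\rangle$, so $2\alpha=0$. The class $\langle\alpha,F_*^rz\rangle$ is the image of $\alpha$ under the endomorphism $u\mapsto u^{q^r}$ of $\mathbb F(X)$. This endomorphism induces the identity on the absolute Galois group and multiplication by $q^{rj}$ on the coefficients. Thus $\langle\alpha,F_*^rz\rangle=\alpha$, and
$$0=\langle\alpha,(F_*^2+F_*+1)z\rangle=3\alpha=\alpha.\qquad∎$$

**Corollary 3.2.** *Under the same hypotheses, suppose that $N_3\not\equiv n\pmod 2$, or that $X$ has an odd number of closed points of some prime degree $r\geq5$. Then $X$ is universally $CH_0$-trivial.*

*Proof.* In both cases (a) and (b), one has $N_3\equiv n$ and $N_r\equiv N_1 \pmod 2$. The number of closed points of degree $r$ is $(N_r-N_1)/r$. ∎

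*Remark 3.3.* The proof of (ii) also applies to the $2$-primary part of $A_0$ on a cubic surface. Some cubic surfaces over finite fields of odd characteristic have Brauer group $(\mathbb Z/2)^2$. So the exceptions cannot be removed by an argument that is valid in dimension $2$.

In characteristic $2$ and for $n\geq4$, every $t_r$ is even by Chevalley–Warning. Equation (3.1) then only says that $F_*^2=0$.

## 4. Cubic hypersurfaces in $\mathbf P^n_{\mathbb F}$, $\mathbb F$ large

The primitive middle cohomology of $X$ has rank $2g$, where $g=(2^n+(-1)^{n-1})/3$.

**Theorem 4.1.** *Let $n\geq4$ and let $p$ be an odd prime. Among smooth cubic hypersurfaces in $\mathbf P^n_{\mathbb F_q}$, the proportion satisfying (a) or (b) has a limit $\varepsilon_n$ as $q\to\infty$ through powers of $p$. This limit does not depend on $p$, and*
$$\varepsilon_n<1,\qquad \varepsilon_n\leq41\,(\log_2g)^{3/2}\,2^{-g/4}.$$
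*In particular, universally $CH_0$-trivial cubics are Zariski dense among the cubics in $\mathbf P^n_{\overline{\mathbb F}_p}$.*

*Proof.* Let $V=H^m_{\rm prim}(\overline X,\mathbb F_2)$, a symplectic space of dimension $2g$. The trace formula gives
$$N_r-n\equiv\operatorname{Tr}(F^r\mid V)\pmod2.$$
Let $E\subset \operatorname{Sp}(V)$ be the set of elements whose powers have the traces prescribed by (a) or (b).

*The monodromy group.* Over $\mathbb C$, Beauville determined the integral monodromy group of the family of smooth cubics [B, Théorèmes 2 and 4]. For $m\geq3$, its image modulo $2$ is the full orthogonal group $O$ of a quadratic form on $V$ whose polar form is the cup product.

The geometric monodromy group is the same in characteristic $p\neq 2$. To see this, choose a general Lefschetz pencil over $\overline{\mathbb F}_p$ [SGA7, XVII] and lift it to the Witt vectors. Its singular members form a finite étale subscheme of the base line. The monodromy is tame, and specialization of the tame fundamental group preserves its image [SGA1, XIII].

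The group $O$ fixes no nonzero linear form, so it preserves a unique quadratic form with the given polar form. It is therefore its own normalizer in $\operatorname{Sp}(V)$, and the arithmetic monodromy group is also $O$. By the Chebotarev theorem, the limit exists and equals
$$\varepsilon_n=|E\cap O|/|O|.$$

*Description of $E$.* Write the characteristic polynomial of an element of $\operatorname{Sp}(V)$ as $P(T)=T^gR(T+T^{-1})$, with $R\in\mathbb F_2[u]$ monic of degree $g$. The traces of the powers determine the multiplicities of the eigenvalues modulo $2$, and conversely. Thus (a) says that $P$ is a square, and (b) says that $(T^2+T+1)P$ is a square.

So the element lies in $E$ exactly when $R$ is a square times a divisor of $u(u+1)$. There are at most $2^{g/2+1}$ such polynomials $R$.

Since $2g\geq6$, the quadratic space $V$ contains a nondegenerate subspace of dimension $4$ and Arf invariant $1$. Hence $O$ contains an element of order $5$ with $R=u^{g-2}(u^2+u+1)$. This element is not in $E$, so $\varepsilon_n<1$. Zariski density now follows from Theorem 3.1 and the Lang–Weil estimates.

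*The estimate in $\operatorname{Sp}(V)$.* Fix $R=\prod\phi^{r_\phi}$, and put $Q_\phi=2^{\deg\phi}$. The semisimple elements with this polynomial form one conjugacy class. Their centralizer $C$ is the product of $\operatorname{Sp}_{2r_u}(\mathbb F_2)$ and, for each $\phi\neq u$, a group $\operatorname{GL}_{r_\phi}(Q_\phi)$ or $\operatorname{U}_{r_\phi}(Q_\phi)$.

By Steinberg's theorem [St, 15.1], the number of unipotent elements of $C$ is $|C|_2^2$, where $|C|_2$ is the $2$-part of its order. The Jordan decomposition and the formulas for the orders of these groups show that the proportion of elements with polynomial $R$ is
$$\frac{|C|_2^2}{|C|}\leq2^{-g}\prod_{\phi\mid R}\ \prod_{i\geq1}(1-Q_\phi^{-i})^{-1}\leq2^{-g}\exp\Big(3\sum_{\phi\mid R}Q_\phi^{-1}\Big).$$

Put $L=\log_2g$. There are at most $2^d/d$ irreducible polynomials of degree $d$. The factors of $R$ of degree greater than $L$ contribute at most $1$ to the last sum. That sum is therefore at most $2+\ln L$, and
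$$\frac{|E|}{|\operatorname{Sp}(V)|}\leq2e^6L^3\,2^{-g/2}.$$

*The estimate in $O$.* By a theorem of Jordan, $\operatorname{Sp}(V)$ acts doubly transitively on the quadratic forms with the given polar form and Arf invariant, that is, on $\operatorname{Sp}(V)/O$. The permutation character $\chi$ thus has mean square $2$. As $E$ is stable under conjugation, the Cauchy–Schwarz inequality gives
$$\varepsilon_n=\frac1{|\operatorname{Sp}(V)|}\sum_{w\in E}\chi(w)\leq\Big(\frac{2|E|}{|\operatorname{Sp}(V)|}\Big)^{1/2}\leq2e^3L^{3/2}\,2^{-g/4}.$$
Since $2e^3<41$, the theorem follows. ∎

## 5. Cubic hypersurfaces in $\mathbf P^5_{\mathbb F}$, $\mathbb F$ finite

**Theorem 5.1.** *Let $X\subset\mathbf P^5_{\mathbb F}$ be a smooth cubic fourfold over a finite field of odd characteristic. Suppose that $X$ has an even number of points over some finite extension of $\mathbb F$. Then for every $\ell\neq\operatorname{char}\mathbb F$:*

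*(i) $H^3_{nr}(X,\mathbb Q_\ell/\mathbb Z_\ell(2))=0$;*

*(ii) the cokernel of the cycle map $CH^2(X)\otimes\mathbb Z_\ell\to H^4(X,\mathbb Z_\ell(2))$ is torsion-free.*

*Proof.* The hypothesis excludes (a). Since $\mathbb F$ has cohomological dimension $1$, part (i) follows from Theorem 3.1 (iii). The torsion of the cokernel in (ii) is a quotient of the group in (i), by [CTK, Théorème 2.2]. ∎

*Remark 5.2.* For these fourfolds, the Tate conjecture in codimension $2$ therefore implies its integral form, including at $\ell=2$. The argument says nothing about fourfolds whose point counts are all odd. Nor does it show that any of the cubics of Corollary 3.2 is stably rational.

## References

[AK] A. Altman, S. Kleiman, *Foundations of the theory of Fano schemes*, Compositio Math. 34 (1977).

[B] A. Beauville, *Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections complètes*, Lecture Notes in Math. 1194 (1986).

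[BBPZ] C. Böhning, H.-C. Graf von Bothmer, A. Pirutka, Z. Zhang, *Stable irrationality of quartic hypersurfaces*, arXiv:2611.15702.

[CT1] J.-L. Colliot-Thélène, *Troisième groupe de cohomologie non ramifiée des hypersurfaces de Fano*, Tunisian J. Math. 1 (2019).

[CT2] J.-L. Colliot-Thélène, *$CH_0$-trivialité universelle d'hypersurfaces cubiques presque diagonales*, Algebr. Geom. 4 (2017).

[CTK] J.-L. Colliot-Thélène, B. Kahn, *Cycles de codimension 2 et $H^3$ non ramifié pour les variétés sur les corps finis*, J. K-Theory 11 (2013).

[EGS] P. Engel, O. de Gaay Fortman, S. Schreieder, *Matroids and the integral Hodge conjecture for abelian varieties*, arXiv:2507.15704.

[GS] S. Galkin, E. Shinder, *The Fano variety of lines and rationality problem for a cubic hypersurface*, arXiv:1405.5154.

[Mb] R. Mboro, *On the universal $CH_0$ group of cubic threefolds in positive characteristic*, Manuscripta Math. 154 (2017).

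[Me] A. Merkurjev, *Unramified elements in cycle modules*, J. London Math. Soc. 78 (2008).

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224.

[SGA7] P. Deligne, N. Katz, *Groupes de monodromie en géométrie algébrique II*, Lecture Notes in Math. 340.

[Sh] M. Shen, *Rationality, universal generation and the integral Hodge conjecture*, Geom. Topol. 23 (2019).

[St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[TZ] Y. Tschinkel, Z. Zhang, *Universal torsors over quartic del Pezzo surfaces and stable rationality*, arXiv:2608.20029.

[V] C. Voisin, *On the universal $CH_0$ group of cubic hypersurfaces*, J. Eur. Math. Soc. 19 (2017).
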